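\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSO}{\operatorname{PSO}}

\begin{document}

\title[Normalization at a band edge]{Reflectionless canonical systems normalized at a band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Forester and Remling on the topology of spaces of reflectionless canonical systems.
A normalization at an endpoint of the spectrum splits off the group $\PSL(2,\R)$ for all types of finite gap spectra at once,
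and Lagrange interpolation identifies what remains as a torus.
\end{abstract}
\maketitle

\section{Introduction}
We consider \textit{canonical systems} on the whole line,
\[
Ju'(x)=-zH(x)u(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $H(x)\ge 0$ is a measurable real $2\times 2$ matrix function of trace $1$. We write $\sigma(H)$ for the spectrum of the
associated self-adjoint operator. For $z$ in the upper half plane $\C^+$, let $u^{\pm}$ be non-trivial solutions for which $u^*Hu$ is
integrable near $\pm\infty$. The \textit{$m$ functions} of $H$ are $m_{\pm}(z)=\pm u_1^{\pm}(0)/u_2^{\pm}(0)$.
Each of them is either a \textit{Herglotz function,} that is, a holomorphic map $\C^+\to\C^+$, or a constant from $\R^{\infty}=\R\cup\{\infty\}$.

Every pair of such functions belongs to exactly one $H$, and the usual topology on canonical systems corresponds to locally uniform
convergence of $m_{\pm}$ in the spherical metric \cite[Theorem 5.1, Corollary 5.8]{Rembook}. We therefore identify $H$ with $(m_+,m_-)$.

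Let $C\subseteq\R$ be closed and of positive measure. One says that $H$ is \textit{reflectionless} on $C$ if the non-tangential boundary values satisfy
\begin{equation}\label{refl}
m_+(t)=-\overline{m_-(t)}\qquad\textrm{for almost every }t\in C .
\end{equation}
Trivial examples are the systems $K_a$ with $\pm m_{\pm}\equiv a\in\R^{\infty}$. They form a circle $\mathcal Z$, and their spectrum is
empty by convention. The spaces to be studied are
\begin{gather*}
\mathcal R_0(C)=\{H: H\textrm{ is reflectionless on }C,\ \sigma(H)\subseteq C\},\\
\mathcal R_1(C)=\mathcal R_0(C)\setminus\mathcal Z .
\end{gather*}
By \eqref{refl} and the boundary uniqueness theorem, either $m$ function determines the other. In particular, both are Herglotz
functions if $H\in\mathcal R_1(C)$. The group $\PSL(2,\R)$ acts continuously on these spaces through linear fractional transformations of the values:
\[
\pm m_{\pm}(z;A\cdot H)=A\cdot(\pm m_{\pm}(z;H)) .
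\]
For $w=a+ib\in\C^+$, we denote the group element $u\mapsto bu+a$ by $B_w$. These elements form a subgroup $G$, which is homeomorphic
to the open unit disk $\mathbb D$.

A \textit{finite gap set} is a non-empty finite union of closed intervals of positive (possibly infinite) length. Its \textit{gaps} are the
components of $\R\setminus C$, bounded or not, and $n$ will always be their number. For such sets, Forester and Remling \cite{FR} proved that
\[
\mathcal R_1(C)\cong\mathbb D\times\T^n .
\]
They also wrote $\mathcal R_1(C)$ as the product of a group and a space built from Dirac, Schr\"odinger, or Jacobi operators, according as $C$ is
unbounded in two directions, in one, or in none. Finally, they showed that $\mathcal R_0(C)$ is a $3$-sphere if $n=1$ and is singular along $\mathcal Z$ if $n\ge 2$.

The three types of sets are treated separately in \cite{FR}, and the bounded ones are by far the hardest. Each gap carries a parameter, and those of the two
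unbounded gaps can collide at $\infty$, where the parametrization acquires extra fibers. A related collision was analyzed directly in
\cite{Remtop}. The solution in \cite{FR} represents the orbits by shifted Jacobi matrices and closes up the shift parameter to a circle with
the help of twisted shifts and a flow from the Toda hierarchy.

Our observation is that the group can be used to pin one of the two parameters to the \textit{finite} endpoint of its gap. A collision is then impossible.
Concretely, we move that endpoint to $\infty$, encode $H$ by a matrix polynomial, and read off from its two leading coefficients an equivariant
map $\mathcal R_1(C)\to\PSL(2,\R)$; see \eqref{Gamma}. This gives
\[
\mathcal R_1(C)\cong\PSL(2,\R)\times\T^{n-1}
\]
for every finite gap set $C\ne\R$, by one argument that involves no flows, shifts, or classical operators (Theorem \ref{Tmain}).
The topology of $\mathcal R_1(C)$, of the orbit space, and of $\mathcal R_0(C)$ follows (Corollary \ref{Cmain}, Theorem \ref{Tcomp}).
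Sections 4 and 5 deduce the statements about classical operators (Theorems \ref{TDS}, \ref{TJ}, Proposition \ref{PFR}). There, like \cite{FR}, we quote
the known criteria that recognize these operators from the asymptotics of their $m$ functions.

The tools are old. Lemma \ref{Lscalar} is the Krein function argument of \cite{Craig}; see also \cite{PR,FR}. The polynomials $U,V,W$ and
their description by interpolation go back to Jacobi \cite[Ch.\ IIIa]{Mum} and are standard for finite gap Schr\"odinger operators \cite{GH,Lev}.
The substitution $z\mapsto-1/z$ is mentioned, but not used, in \cite[Section 5]{FR}, and the quotient space in Theorem \ref{Tcomp} and its
topological analysis are also from \cite{FR}. Other normalizations have been used for unbounded spectra: one at a non-real point in
\cite{BLY}, which covers many infinite gap sets, and one at an interior point of the spectrum in \cite{RZ,Remaut}.

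\section{Parametrization by polynomials}
Suppose that $m_{\pm}$ are Herglotz functions, put $f_{\pm}=(\pm m_{\pm},1)^{\top}$, and form the Weyl matrix
\begin{equation}\label{M}
M=-\frac{f_+f_-^{\top}+f_-f_+^{\top}}{\det(f_+,f_-)}
=\frac{-1}{m_++m_-}\begin{pmatrix}-2m_+m_-&m_+-m_-\\ m_+-m_-&2\end{pmatrix}.
\end{equation}
We need one fact from spectral theory: $\sigma(H)$ is the support of the matrix measure on $\R$ in the Herglotz representation of $M$
\cite[Section 3.7]{Rembook}. Equivalently, for closed $C$,
\begin{equation}\label{spec}
\sigma(H)\subseteq C\iff M\textrm{ is real on the gaps of }C .
\end{equation}
Here and below, \textit{real on the gaps} means that the function continues holomorphically through $\R\setminus C$ and takes real values there.

By \eqref{M}, we have $\det M=-1$ and $m_{\pm}=(-1\pm M_{12})/M_{22}$. The first expression in \eqref{M} is unchanged if $f_{\pm}$ are rescaled, so
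\begin{equation}\label{cov}
M(z;A\cdot H)=AM(z;H)A^{\top},\qquad A\in\SL(2,\R) .
\end{equation}
Since real matrices also preserve \eqref{refl}, this confirms that $\mathcal R_1(C)$ is invariant.

Let $H\in\mathcal R_1(C)$. Then $M_{22}=-2/(m_++m_-)$ belongs to the class $\mathcal F(C)$ of Herglotz functions that are real on the gaps and
purely imaginary almost everywhere on $C$. Every non-zero real row vector is the second row of some $A\in\SL(2,\R)$, so \eqref{cov} shows that
\begin{equation}\label{vMv}
v^{\top}Mv\in\mathcal F(C)\qquad\textrm{for all }v\in\R^2\setminus\{0\} .
\end{equation}

For the rest of this section, let $g=n-1\ge 0$ and
\begin{equation}\label{model}
C=[d_0,\infty)\setminus\bigcup_{j=1}^g(c_j,d_j),\qquad d_0\le c_1<d_1<c_2<\ldots<d_g .
\end{equation}
It is important that $d_0=c_1$ is allowed, so the lowest point of $C$ may be isolated. Put
\[
R(z)=(z-d_0)\prod_{j=1}^g(z-c_j)(z-d_j),
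\]
and define $\sqrt R$ on $\C^+$ as the product of the principal square roots of these $2g+1$ factors. The function $i\sqrt R$ is real on the gaps and
has purely imaginary boundary values on $C$.

\begin{Lemma}\label{Lscalar}
The class $\mathcal F(C)$ consists of the functions $ip/\sqrt R$ with
\[
p(z)=D\prod_{j=1}^g(z-\mu_j)\qquad\textrm{or}\qquad p(z)=D\prod_{j=0}^g(z-\mu_j),
\]
where $D>0$, $\mu_0\le d_0$, and $\mu_j\in[c_j,d_j]$ for $j\ge 1$.
\end{Lemma}
\begin{proof}
An $F\in\mathcal F(C)$ is strictly increasing on each gap. So the closure of the $j$th gap contains a point $\mu_j$ such that, within this gap,
$\arg F=\pi$ to the left of $\mu_j$ and $\arg F=0$ to the right. Here $j=0$ refers to $(-\infty,d_0)$, and $\mu_0=-\infty$ is possible.
On $C$, we have $\arg F=\pi/2$ almost everywhere.

Now take any such points $\mu_j$ and consider
\[
F_0(z)=(z-\mu_0)\,\frac{i}{\sqrt{z-d_0}}\,\prod_{j=1}^g\frac{z-\mu_j}{\sqrt{z-c_j}\sqrt{z-d_j}},
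\]
without the first factor if $\mu_0=-\infty$. On the real line, the first factor has argument $\pi\chi_{(-\infty,\mu_0)}$, the second
$\frac{\pi}{2}\chi_{(d_0,\infty)}$, and the $j$th factor of the product $\frac{\pi}{2}(\chi_{(c_j,\mu_j)}-\chi_{(\mu_j,d_j)})$.
These add up to the boundary values just described. A bounded harmonic function is the Poisson integral of its boundary values. Hence
$0<\arg F_0<\pi$ on $\C^+$, so $F_0\in\mathcal F(C)$. For the same reason, if the $\mu_j$ came from $F$, then $\arg F=\arg F_0$, so $F=DF_0$ with $D>0$.
\end{proof}

Let $H\in\mathcal R_1(C)$. By \eqref{vMv} and the lemma, applied with $v=e_1$, $e_2$, $e_1+e_2$, the entries of
\[
P=-i\sqrt R\,M=\begin{pmatrix}W&V\\V&U\end{pmatrix}
\]
are real polynomials of degree at most $g+1$. Their coefficients are continuous functions of $H$, because their values at points of $\C^+$ are.
The properties of $M$ now read
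\begin{gather}
\label{P}
\det P=UW-V^2=R,\qquad P(z;A\cdot H)=AP(z;H)A^{\top},\\
\label{m}
m_{\pm}=\frac{i\sqrt R\pm V}{U}.
\end{gather}

If $d_0=c_1$, then the zeros $\mu_0,\mu_1$ of $U$ can collide. We will only have to parametrize systems for which $\mu_0$ is absent, namely those from
\[
X=\{H\in\mathcal R_1(C): U\textrm{ is monic of degree }g,\ \deg V<g\} .
\]
For $1\le j\le g$, let
\[
O_j=\{(\mu,y)\in[c_j,d_j]\times\R: y^2=-R(\mu)\} .
\]
Since $-R$ is positive on $(c_j,d_j)$ and zero at the endpoints, $O_j$ is homeomorphic to a circle, also when $j=1$ and $d_0=c_1$.

\begin{Proposition}\label{Ptorus}
The zeros $\mu_j$ of $U$ and the values $y_j=V(\mu_j)$ define a homeomorphism $X\cong O_1\times\ldots\times O_g\cong\T^g$.
\end{Proposition}
\begin{proof}
If $H\in X$, then $U=\prod_{j=1}^g(z-\mu_j)$ with $\mu_j\in[c_j,d_j]$ by Lemma \ref{Lscalar}, and $(\mu_j,y_j)\in O_j$ by \eqref{P}.
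The intervals $[c_j,d_j]$ are disjoint, so Lagrange interpolation gives
\begin{equation}\label{UV}
U(z)=\prod_{j=1}^g(z-\mu_j),\qquad \frac{V(z)}{U(z)}=\sum_{j=1}^g\frac{y_j}{U'(\mu_j)(z-\mu_j)} .
\end{equation}
Thus the data determine $H$, by \eqref{m}.

Conversely, take arbitrary points $(\mu_j,y_j)\in O_j$, and define $U,V,m_{\pm}$ by \eqref{UV} and \eqref{m}. By Lemma \ref{Lscalar},
$iU/\sqrt R$ is a Herglotz function, and hence so is its negative reciprocal $m_0=i\sqrt R/U$. If $y_j\ne 0$, then $\mu_j$ lies inside its gap and
$i\sqrt R=\pm y_j$ there, so the measure of $m_0$ has the point mass $|y_j/U'(\mu_j)|$ at $\mu_j$. By \eqref{UV}, passing to
$m_{\pm}=m_0\pm V/U$ either doubles or removes each of these masses, so the measure stays positive. On the interior of $C$, the function $m_0$ is purely
imaginary and non-zero, while $V/U$ is real. Therefore $m_{\pm}$ are Herglotz functions that satisfy \eqref{refl}.

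Next, $W=(R+V^2)/U$ is a polynomial, since the numerator vanishes at the simple zeros of $U$. Substituting \eqref{m} into \eqref{M} gives
\[
M=\frac{i}{\sqrt R}\begin{pmatrix}W&V\\V&U\end{pmatrix},
\]
which is real on the gaps. So we have constructed an $H\in X$ with the prescribed data.

By \eqref{UV} and \eqref{m}, this bijection $O_1\times\ldots\times O_g\to X$ is continuous. Its domain is compact, so it is a homeomorphism.
\end{proof}

\section{General case: arbitrary finite gap sets}
Throughout this section, $C$ is a finite gap set with $n$ gaps.
\begin{Theorem}\label{Tmain}
If $n\ge 1$, then there is a subset $X\subseteq\mathcal R_1(C)$, homeomorphic to $\T^{n-1}$, such that
\[
\PSL(2,\R)\times X\to\mathcal R_1(C),\qquad (A,H)\mapsto A\cdot H
\]
is a homeomorphism. In particular, the action is free, and its orbit space is homeomorphic to $\T^{n-1}$.
\end{Theorem}
\begin{Corollary}\label{Cmain}
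For every $n\ge 0$, there is a subset $Y\subseteq\mathcal R_1(C)$, homeomorphic to $\T^n$, such that the action map $G\times Y\to\mathcal R_1(C)$
is a homeomorphism. In particular, $\mathcal R_1(C)\cong\mathbb D\times\T^n$.
\end{Corollary}

We will use the following remark. Suppose that a topological group $\mathcal G$ acts continuously on a space $E$, and that $\Gamma:E\to\mathcal G$ is continuous
and \textit{equivariant:} $\Gamma(A\cdot H)=A\Gamma(H)$. Then the action map $\mathcal G\times\Gamma^{-1}(1)\to E$ is a homeomorphism, because it has the continuous inverse
\begin{equation}\label{split}
H\mapsto(\Gamma(H),\Pi(H)),\qquad \Pi(H)=\Gamma(H)^{-1}\cdot H .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tmain}]
We first reduce matters to sets of the form \eqref{model}. If $C$ is not of this form, then its rightmost gap has a finite left endpoint $e$, and we introduce the new variable
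\begin{equation}\label{zeta}
\zeta=\varphi(z)=\frac{1}{e-z} .
\end{equation}
The set $C'=\R\setminus\varphi(\R\setminus C)$ has $n$ gaps, is bounded below, and contains all large positive numbers. Two of its gaps share an endpoint only if
$C$ is bounded. In that case, $e=\max C$, and these are the first two gaps of $C'$, the images of $(e,\infty)$ and $(-\infty,\min C)$.
So $C'$ has the form \eqref{model}, with $d_0=c_1=0$ if $C$ is bounded. Since $\varphi$ is an automorphism of $\C^+$, conditions \eqref{refl} and \eqref{spec} show that
$m_{\pm}\mapsto m_{\pm}\circ\varphi^{-1}$ is a homeomorphism $\mathcal R_1(C)\to\mathcal R_1(C')$. It commutes with the group action.

So assume \eqref{model}. For $H\in\mathcal R_1(C)$, write
\[
P(z)=P_0z^{g+1}+P_1z^g+\ldots .
\]
By \eqref{vMv} and Lemma \ref{Lscalar}, we have $P_0\ge 0$. Since $\det P=R$ has degree $2g+1$, the matrix $P_0$ has rank one. Thus $P_0=vv^{\top}$, where
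$v\in\R^2\setminus\{0\}$ is unique up to sign, and $\pm v$ depends continuously on $H$. The adjugate of $P_0$ is $(Jv)(Jv)^{\top}$, so comparing the coefficients of
$z^{2g+1}$ in $\det P=R$ gives
\[
1=(Jv)^{\top}P_1Jv=\det(v,P_1Jv) .
\]
The matrix with these two columns therefore defines a continuous map
\begin{equation}\label{Gamma}
\Gamma:\mathcal R_1(C)\to\PSL(2,\R),\qquad \Gamma(H)=\pm(v,P_1Jv) .
\end{equation}
By \eqref{P}, acting by $A$ replaces $v$ and $P_1$ by $Av$ and $AP_1A^{\top}$. Since $A^{\top}JA=J$, it follows that $\Gamma$ is equivariant.

Finally, $\Gamma(H)=1$ means that $P_0=e_1e_1^{\top}$ and $P_1e_2=e_2$. In other words, $U$ and $W$ are monic of degrees $g$ and $g+1$, and $\deg V<g$. The condition on $W$ follows
from the other two, as $UW=R+V^2$. So $\Gamma^{-1}(1)$ is the torus $X$ of Proposition \ref{Ptorus}, and \eqref{split} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cmain}]
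The stabilizer of $i$ is the circle group $\PSO(2)$, and multiplication $G\times\PSO(2)\to\PSL(2,\R)$ is a homeomorphism. If $n\ge 1$, we can thus take $Y=\PSO(2)\cdot X$.

If $n=0$, then $C=\R$, and the functions \eqref{vMv} have argument $\pi/2$ almost everywhere, so they are constant. Hence $\mathcal R_1(\R)$ consists of the constant pairs
$(w,-\overline w)$, $w\in\C^+$, and we take $Y=\{(i,i)\}$.
\end{proof}

\begin{Theorem}\label{Tcomp}
$\mathcal R_0(C)$ is homeomorphic to the space obtained from $\overline{\mathbb D}\times\T^n$ by collapsing each torus $\{w\}\times\T^n$, $|w|=1$, to a point.
It is a closed disk if $n=0$ and a $3$-sphere if $n=1$. If $n\ge 2$, then it is locally Euclidean exactly at the points of $\mathcal R_1(C)$.
\end{Theorem}
\begin{proof}
Extend the map $(w,H)\mapsto B_w\cdot H$ from $\C^+\times Y$ to the compact space $(\C^+\cup\R^{\infty})\times Y\cong\overline{\mathbb D}\times\T^n$ by sending $(a,H)$ to $K_a$ for $a\in\R^{\infty}$.
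For $H\in Y$ and $z$ in a compact subset of $\C^+$, the points $m_+(z;H)$ and $-\overline{m_-(z;H)}$ stay within a bounded hyperbolic distance of $i$.
Their images under the isometry $B_w$ stay within the same distance of $w$, so they tend to $a$, uniformly in the spherical metric, as $w\to a\in\R^{\infty}$.
The extension is therefore continuous. It induces a continuous bijection from the compact quotient space onto $\mathcal R_0(C)$, which proves the first claim and settles the case $n=0$.

The remaining steps are those of \cite[Section 3]{FR}. If $n=1$, then $(w,u)\mapsto(w,\sqrt{1-|w|^2}\,u)$ identifies the quotient with the unit sphere of $\C^2$.
Let $n\ge 2$. The open subset $\mathcal R_1(C)$ is a manifold. A point $K_a$ has a contractible neighborhood $N$ that is the product of an interval and the open cone over $\T^n$, and
$N\setminus\{K_a\}$ is homotopy equivalent to the suspension $\Sigma\T^n$. Hence
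\[
\mathrm H_3(N,N\setminus\{K_a\})\cong\mathrm H_2(\Sigma\T^n)\cong\mathrm H_1(\T^n)\cong\Z^n ,
\]
whereas every local homology group of a manifold is $0$ or $\Z$.
\end{proof}

\section{Dirac and Schr\"odinger cases: unbounded $C$}
Let $\mathcal D(C)$ be the set of those $H\in\mathcal R_1(C)$ whose $m$ functions are the $m$ functions of a Dirac operator. Define $\mathcal S(C)$ in the same way for Schr\"odinger operators,
with the usual convention $m_{\pm}=\pm y'_{\pm}(0)/y_{\pm}(0)$. We quote two criteria from inverse spectral theory. In both, $H\in\mathcal R_1(C)$, and $z\to\infty$ along the positive imaginary axis.
\begin{itemize}
\item[(D)] If $\R\setminus C$ is bounded, then $H\in\mathcal D(C)$ if and only if $m_+(z)\to i$. See \cite[Theorem 3.2]{RZ}, \cite[Theorem 1.1(b)]{Remaut}.
\item[(S)] If $C$ is bounded below and unbounded above, then $H\in\mathcal S(C)$ if and only if $m_{\pm}(z)=i\sqrt z+o(1)$. See \cite[Section 4]{HMR}.
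\end{itemize}

\begin{Theorem}\label{TDS}
(a) If $\R\setminus C$ is bounded, then the action map $G\times\mathcal D(C)\to\mathcal R_1(C)$ is a homeomorphism, and
\[
\mathcal R_1(C)/G\cong\mathcal D(C)\cong\T^n .
\]

(b) If $C$ is bounded below and unbounded above, then the action map $\PSL(2,\R)\times\mathcal S(C)\to\mathcal R_1(C)$ is a homeomorphism, and
\[
\mathcal R_1(C)/\PSL(2,\R)\cong\mathcal S(C)\cong\T^{n-1} .
\]
\end{Theorem}
\begin{proof}
(a) The limit $w(H)=\lim_{y\to\infty}m_+(iy;H)$ exists, lies in $\C^+$, and is continuous in $H$. This is trivial if $C=\R$. Otherwise it follows from \eqref{m}, because
\eqref{zeta} sends $z=\infty$ to the interior point $\zeta=0$ of $C'$, where $R>0$ and $U\ne 0$. Now $H\mapsto B_{w(H)}$ is a continuous equivariant map to $G$, and by (D), the
preimage of the identity is $\mathcal D(C)$. Apply \eqref{split}, and note that $\mathcal R_1(C)/G\cong Y\cong\T^n$ by Corollary \ref{Cmain}.

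(b) Here $C$ itself has the form \eqref{model}. By \eqref{m}, the condition in (S) says that $\sqrt R/U=\sqrt z+o(1)$ and $V/U=o(1)$. This holds exactly when $U$ is monic of degree $g$ and
$\deg V<g$. So $\mathcal S(C)=X$, and the claim is Theorem \ref{Tmain}.
\end{proof}

\section{Jacobi case: bounded $C$}
Now let $C$ be bounded, so $n\ge 2$. The polynomials $R,U,V$ and the parameters $\mu_j$ refer to the variable $\zeta=-1/z+O(z^{-2})$ from \eqref{zeta}, and $d_0=c_1=0$.

Let $H\in\mathcal R_1(C)$. Since $R$ has a double zero at $\zeta=0$, formula \eqref{m} shows that $m_{\pm}$ are meromorphic at $z=\infty$ and real for large real $z$. They are non-real on the
interior of $C$. So their measures have compact support and total masses $\gamma_{\pm}>0$, and
\[
m_{\pm}(z)=\beta_{\pm}z+\alpha_{\pm}-\frac{\gamma_{\pm}}{z}+O(z^{-2}),\qquad \beta_{\pm}\ge 0,\quad\alpha_{\pm}\in\R .
\]
Call $H$ \textit{reduced} if $\beta_->0$, $\alpha_+=0$, and $\gamma_+=1$.

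A Jacobi matrix $(Ly)_k=a_ky_{k+1}+a_{k-1}y_{k-1}+b_ky_k$ has the $m$ functions $m_{\pm}=\mp y^{\pm}_1/(a_0y^{\pm}_0)$, where $y^{\pm}$ solve $Ly=zy$ and are square summable near $\pm\infty$.
We identify $L$ with this pair and write $\mathcal J(C)$ for the set of Jacobi matrices in $\mathcal R_1(C)$. The standard criterion \cite[Ch.\ 2]{Teschl}, \cite[Section 3]{HMR} is:
\begin{itemize}
\item[(J)] $H\in\mathcal R_1(C)$ lies in $\mathcal J(C)$ if and only if $H$ is reduced and $\beta_+=0$. In this case, $\beta_-=1/a_0^2$.
\end{itemize}

\begin{Theorem}\label{TJ}
We have $\mathcal J(C)\cong\T^{n-2}$, and there is an equivariant homeomorphism
\[
\PSL(2,\R)\times\mathbb S^1\times\mathcal J(C)\to\mathcal R_1(C)
\]
that sends $(B,1,L)$ to $B\cdot L$. In particular, the orbit space is homeomorphic to $\mathbb S^1\times\mathcal J(C)$.
\end{Theorem}
\begin{proof}
Every orbit contains exactly one reduced system. Indeed, $\beta_->0$ means that $m_-(\infty)=\infty$. The group is transitive on $\R^{\infty}$ and the stabilizer of $\infty$ is $G$, so the members of
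an orbit with this property form one $G$ orbit. Moreover, $B_{a+ib}$ changes $(\alpha_+,\gamma_+)$ to $(b\alpha_++a,b\gamma_+)$, which equals $(0,1)$ for exactly one choice of $a,b$.

By (J), the reduced system is a Jacobi matrix if and only if $m_+(\infty)\ne-m_-(\infty)$ in $\R^{\infty}$. This condition is invariant, so we may test it on the member of the orbit that lies in $X$.
If $\mu_1\ne 0$, then \eqref{m} gives $\pm m_{\pm}(\infty)=V(0)/U(0)$, and the condition fails. If $\mu_1=0$, then also $V(0)=0$, and we can cancel a factor $\zeta$ from $\sqrt R$, $U$, $V$ in \eqref{m}.
We see that $m_{\pm}$ are then holomorphic on $|\zeta|<d_1$ and that $m_++m_-\ne 0$ at $\zeta=0$, so the condition holds.

Passing to the reduced system is therefore a bijection from the subtorus $X_0=\{H\in X:\mu_1=0\}\cong\T^{n-2}$ onto $\mathcal J(C)$. It is carried out by the group element
\begin{equation}\label{red}
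u\mapsto\frac{\alpha_++\alpha_-}{\gamma_+}\,\frac{u-\alpha_+}{u+\alpha_-} .
\end{equation}
The numbers $\alpha_{\pm},\gamma_{\pm}$ are the first two Taylor coefficients of $m_{\pm}$ at $\zeta=0$, and the same cancellation shows that they are continuous on the compact space $X_0$.
So our bijection is a homeomorphism. Its inverse is the restriction of the map $\Pi$ from \eqref{split}.

By Proposition \ref{Ptorus}, we can write $X=O_1\times X_0=\mathbb S^1\times X_0$, with $1\in\mathbb S^1$ standing for $(0,0)\in O_1$. Theorem \ref{Tmain} now shows that
$(B,u,L)\mapsto B\Gamma(L)\cdot(u,\Pi(L))$ is a homeomorphism with the required properties.
\end{proof}

The product theorem of \cite[Section 5]{FR} names a specific homeomorphism. We have not needed it, but it is easily recovered. For $L\in\mathcal J(C)$ and $0\le t\le 1$, let $L^{[t]}$ be the system with $m$ functions
$m_{\pm}(z;L)\pm tz/a_0^2$. Its coefficient function is that of $L$, translated by $t/a_0^2$ \cite[Section 5.3]{Rembook}. Let $SL$ be the Jacobi matrix with coefficients $a_{k+1},b_{k+1}$.

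\begin{Proposition}\label{PFR}
For $0\le t\le 1$, let $\phi_t$ be a bijection of $\mathcal J(C)$ and let $A(t,L)\in\PSL(2,\R)$. Assume that $\phi_tL$ and $A(t,L)$ are continuous in $(t,L)$ and that
\[
\phi_0=\operatorname{id},\quad\phi_1=S,\quad A(0,L)=1,\quad A(1,L)=\begin{pmatrix}0&-1/a_0\\a_0&-b_0/a_0\end{pmatrix}.
\]
Then $(B,e^{2\pi it},L)\mapsto BA(t,SL)\cdot(\phi_tL)^{[t]}$ is a homeomorphism from $\PSL(2,\R)\times\mathbb S^1\times\mathcal J(C)$ onto $\mathcal R_1(C)$.
\end{Proposition}
The map of \cite{FR} is of this form, with a Toda flow as $\phi_t$.
\begin{proof}
For real $\beta$, replacing $m_{\pm}$ by $m_{\pm}\pm\beta z$ preserves \eqref{refl} and changes $M$ to $TMT^{\top}$, with $T=\bigl(\begin{smallmatrix}1&\beta z\\0&1\end{smallmatrix}\bigr)$.
So this operation stays within $\mathcal R_1(C)$ as long as $-\beta_+\le\beta\le\beta_-$. By (J), the map $(t,L)\mapsto L^{[t]}$ is thus a bijection from $[0,1)\times\mathcal J(C)$ onto the reduced systems:
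we recover $t=\beta_+/(\beta_++\beta_-)$, and $L$ has the $m$ functions $m_{\pm}\mp\beta_+z$. Hence every orbit contains
\[
s(t,L)=A(t,SL)\cdot(\phi_tL)^{[t]}
\]
for exactly one $(t,L)$ with $t<1$. The map $s$ is continuous because $a_0$ is: by \eqref{red}, we have $a_0^2=\gamma_+\gamma_-/(\alpha_++\alpha_-)^2$ in terms of the data of $\Pi(L)$. The difference equation gives
\[
m_+(z;s(1,L))=\frac{1}{b_1-z-a_1^2m_+(z;SL)}=m_+(z;L),
\]
so $s(1,L)=L=s(0,L)$. Therefore $\Pi\circ s$ induces a continuous bijection from the compact space $\mathbb S^1\times\mathcal J(C)$ onto $X$, which is a homeomorphism.
In the coordinates \eqref{split}, the map of the proposition is $(B,q)\mapsto(B\Gamma(s(q)),\Pi(s(q)))$, $q\in\mathbb S^1\times\mathcal J(C)$, so it is a homeomorphism too.
\end{proof}

\end{document}
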